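# Two-sided flag conditions on Littlewood–Richardson tableaux and branching for classical symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a subtraction-free rule for the restrictions from $\mathrm O_{n+m}$ to $\mathrm O_n\times \mathrm O_m$ and from $\mathrm{Sp}_{n+m}$ to $\mathrm{Sp}_n\times\mathrm{Sp}_m$, valid for all highest weights. It counts pairs of Littlewood–Richardson tableaux subject to two flag conditions, both vacuous in the stable range. The Jang–Kwon rule from $\mathrm{GL}_n$ to $\mathrm O_n$ and an orthogonal analogue of Sundaram's rule are its two one-sided cases. We also prove that the restriction from $\mathrm{GL}_n$ to $\mathrm O_n$ has saturation factor $2$, which is optimal.

## 1. Introduction

Write $V^\lambda_{\mathrm{GL}_n}$ for the irreducible complex representation of $\mathrm{GL}_n$ with highest weight $\lambda$. Let $G_n$ be $\mathrm O_n$ or, for $n$ even, $\mathrm{Sp}_n$. For a partition $\kappa$ with conjugate $\kappa'$, put
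$$\|\kappa\|=\kappa'_1+\kappa'_2\quad (G_n=\mathrm O_n),\qquad \|\kappa\|=2\kappa'_1\quad(G_n=\mathrm{Sp}_n).$$
The irreducible $G_n$-modules $V^\kappa_{G_n}$ are indexed by the partitions with $\|\kappa\|\le n$. Let $\mathscr D$ be the set of partitions with even rows in the orthogonal case, and with even columns in the symplectic case.

Two classical formulas express branching multiplicities through Littlewood–Richardson (LR) coefficients (see [HTW]):
$$[V^\lambda_{\mathrm{GL}_n}:V^\mu_{G_n}]=\sum_{\delta\in\mathscr D}c^\lambda_{\mu\delta}\qquad\text{if }2\ell(\lambda)\le n,\tag{1.1}$$
$$[V^\lambda_{G_{n+m}}:V^\mu_{G_n}\otimes V^\nu_{G_m}]=\sum_{\delta\in\mathscr D}\sum_\gamma c^\gamma_{\mu\delta}\,c^\lambda_{\gamma\nu}\qquad\text{if }2\ell(\lambda)\le\min(n,m).\tag{1.2}$$
Both fail in general outside these stable ranges.

Sundaram [Su] extended (1.1) to all $\lambda$ for $\mathrm{Sp}_n$ by discarding some of the LR tableaux, and Lecouvey and Lenart [LL] found a second such extension. The orthogonal case is the main theorem of Jang and Kwon [JK1], whose flag condition was later simplified by Frohmader [Fr]. For (1.2), Kwon [Kw1] gave a positive rule in terms of his spinor model, but identified its elements with LR tableaux only in a stable range. The more recent LR formulas of [CEFW] also require a stable range. We know of no extension of (1.2) by flag conditions, and our aim is to supply one.

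The right side of (1.2) counts pairs $(R,U)$ of the following kind. The tableau $R$ is an LR tableau of some shape $\gamma/\mu$, with content in $\mathscr D$. The tableau $U$ has shape $\lambda/\gamma$, an anti-lattice word, and content $\nu$ in reverse order (see Section 2.2). Regard the letters of $U$ as larger than those of $R$, and rectify $R\cup U$ by jeu de taquin to a tableau of shape $\eta$. For $j\ge0$, let

- $\mu^{[j]}$ be the union of $\mu$ with the boxes of $R$ whose entries are at most $j$;
- $\nu_{[j]}$ be the partition formed by the multiplicities of the letters of $U$ that lie strictly below row $j$ after rectification.

**Theorem 1.1.** *Let $\|\mu\|\le n$, $\|\nu\|\le m$ and $\|\lambda\|\le n+m$. Then $[V^\lambda_{G_{n+m}}:V^\mu_{G_n}\otimes V^\nu_{G_m}]$ is the number of pairs $(R,U)$ such that*
$$\|\mu^{[j]}\|\le n+j\qquad(j\ge0),\tag{F1}$$
$$\|\nu_{[j]}\|\le m-j\qquad(0\le j\le\ell(\eta)).\tag{F2}$$

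The same rule holds for spinor characters (Corollary 4.5). The case $n=m$, $\mu=\emptyset$ computes $[V^\lambda_{\mathrm{GL}_n}:V^\nu_{G_n}]$. For $\mathrm O_n$ it is the theorem of [JK1], in Frohmader's form up to conventions. The case $n=m$, $\nu=\emptyset$ is Sundaram's rule for $\mathrm{Sp}_n$. For $\mathrm O_n$ it gives the following rule, of the type asked for in [JK1, §4.1].

**Corollary 1.2.** *Let $\ell(\lambda)\le n$ and $\mu'_1+\mu'_2\le n$. Then $[V^\lambda_{\mathrm{GL}_n}:V^\mu_{\mathrm O_n}]$ is the number of LR tableaux of shape $\lambda/\mu$ in which every letter occurs an even number of times and, for each $j$, the first two columns contain at most $j+n-\mu'_1-\mu'_2$ entries $\le j$.*

Our second theorem concerns the non-vanishing of these multiplicities. For $\ell(\mu)\le n/2$, put $\widetilde\mu=(\mu_1,\mu_2,\dots,-\mu_2,-\mu_1)\in\mathbb Z^n$.

**Theorem 1.3.** *For a dominant $\lambda\in\mathbb Z^n$ and $\ell(\mu)\le n/2$, the following are equivalent:*

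1. *$V^{N\mu}_{\mathrm O_n}$ occurs in $V^{N\lambda}_{\mathrm{GL}_n}$ for some $N\ge1$;*
2. *$V^\lambda_{\mathrm{GL}_n}$ occurs in $V^\lambda_{\mathrm{GL}_n}\otimes V^{\widetilde\mu}_{\mathrm{GL}_n}$;*
3. *$V^{2\mu}_{\mathrm O_n}$ occurs in $V^{2\lambda}_{\mathrm{GL}_n}$.*

The factor $2$ cannot be replaced by $1$, even when $|\lambda|\equiv|\mu| \pmod 2$: take $\lambda=(1,1)$ and $\mu=\emptyset$. For tensor products of classical groups, saturation with factor $2$ is due to Belkale and Kumar [BK] and to Sam [Sa]. For $\mathrm{Sp}_n\subset\mathrm{SL}_n$, saturation has been established for $n\le10$ [PR, Fe].

As in [Kw1, JK1], we use Howe duality to pass to crystals of a dual Lie algebra. We then work in $B(\infty)$, with the description by pairs of tableaux that appears in [Kw2, JK2]. The new step is a direct computation of $\varepsilon_0^*$ by Kashiwara's involution. It replaces the separation algorithm of [JK1] and lets us impose both flag conditions at once.

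Section 2 fixes the crystals and tableaux we need, and Section 3 computes $\varepsilon_0^*$. Section 4 states a tensor product rule, Theorem 4.1, and derives the branching rules from it. Section 5 proves Theorem 1.3 and removes a denominator from the formula of [JK1] for generalized exponents. Theorem 4.1 is proved in Section 6.

## 2. Crystals and tableaux

### 2.1. Crystals

We follow the conventions of [Ka2]. Thus $\tilde f_i$ acts on the left factor of $b_1\otimes b_2$ exactly when $\varphi_i(b_1)>\varepsilon_i(b_2)$. Highest weight elements are denoted by $u$.

Let $*$ be Kashiwara's weight-preserving involution of $B(\infty)$. Put
$$\varepsilon_i^*(b)=\varepsilon_i(b^*),\qquad \hat e_ib=\tilde e_i^{\,\varepsilon_i(b)}b,\qquad \hat e_i^*b=(\hat e_ib^*)^*.$$
We use three standard facts [Ka1, Ka2].

**(C1)** For $\Lambda$ dominant, there is an injection $B(\Lambda)\to B(\infty)$ which sends $u$ to $u$, commutes with every $\tilde e_i$, and shifts weights by $-\Lambda$. Its image is $\{b\mid\varepsilon_i^*(b)\le\langle\Lambda,h_i\rangle\text{ for all }i\}$. We treat it as an inclusion.

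**(C2)** Let $B_i=\{b_i(a)\mid a\in\mathbb Z\}$ be the elementary crystal. The map $\Psi_i(b)=\hat e_i^*b\otimes b_i(-\varepsilon_i^*(b))$ is the unique map $B(\infty)\to B(\infty)\otimes B_i$ which sends $u$ to $u\otimes b_i(0)$ and commutes with every $\tilde f_j$. In particular, $\varepsilon_i^*(\tilde f_jb)=\varepsilon_i^*(b)$ for $j\ne i$.

**(C3)** The multiplicity of $V(\Lambda)$ in $V(\Lambda')\otimes V(\Lambda'')$ is the number of $b\in B(\Lambda'')$ of weight $\Lambda-\Lambda'$ with $\varepsilon_i(b)\le\langle\Lambda',h_i\rangle$ for all $i$.

### 2.2. Littlewood–Richardson tableaux

Fix $k\ge4$, at least as large as the first parts of $\lambda,\mu,\nu$. Put $[k]=\{1,\dots,k\}$, $J=[k-1]$ and $\mathfrak l=\mathfrak{gl}_k$.

Subsets of $[k]$, viewed as columns, form an $\mathfrak l$-crystal. We identify $C_1\otimes\dots\otimes C_N$ with the array having columns $C_1,\dots,C_N$ from right to left. It is semistandard when aligned at the bottom if and only if
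$$|C_t\cap[a,k]|\ge|C_{t+1}\cap[a,k]|\quad\text{for all }a\text{ and }t<N.\tag{2.1}$$
It is semistandard when aligned at the top if and only if
$$|C_t\cap[1,a]|\le|C_{t+1}\cap[1,a]|\quad\text{for all }a\text{ and }t<N.\tag{2.2}$$
The top-aligned tableaux of shape $\nu'$ form the $\mathfrak l$-crystal $SST(\nu')$ of highest weight $\nu'$.

Let $X$ be a semistandard skew tableau with letters $1,\dots,N$. Let $C_t$ be the set of indices of the columns of $X$ that contain $t$, and put $\mathbf c(X)=C_1\otimes\dots\otimes C_N$.

The word of $X$ is a lattice word, so that $X$ is an LR tableau, exactly when (2.1) holds. It is an *anti-lattice* word exactly when (2.2) holds. Rotating by $180^\circ$ and reversing the alphabet exchanges the two notions. The anti-lattice tableaux of shape $\lambda/\gamma$ and content $(\nu_{\ell(\nu)},\dots,\nu_1)$ are counted by $c^\lambda_{\gamma\nu}$.

We need two properties of $\mathbf c$.

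**(T1)** The map $\mathbf c$ is a bijection from the tableaux of shape $\lambda/\mu$ onto the elements $b$ of weight $\lambda'-\mu'$ with $\varepsilon_i(b)\le\mu'_i-\mu'_{i+1}$ for $i\in J$. Indeed, both conditions say that $\mu'+\mathrm{wt}(C_1\otimes\dots\otimes C_t)$ is a partition for each $t$.

**(T2)** If $X^\circ$ is the rectification of $X$, then $\mathbf c(X^\circ)$ is the highest weight element in the component of $\mathbf c(X)$. This is the symmetry of the dual RSK correspondence; see [Fu1, Appendix A.4.3] and [vL].

### 2.3. Spin columns

We treat three cases together.

| case | $\mathfrak g$ | $\alpha_0$ | $s$ | $d$ | $\mathscr D$ |
|---|---|---|---|---|---|
| $\mathfrak d$ | $\mathfrak{so}_{2k}$ | $-\epsilon_1-\epsilon_2$ | 2 | 1 | even rows |
| $\mathfrak c$ | $\mathfrak{sp}_{2k}$ | $-2\epsilon_1$ | 1 | 2 | even columns |
| $\mathfrak b$ | $\mathfrak{so}_{2k+1}$ | $-\epsilon_1$ | 1 | 1 | all partitions |

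The other simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i\in J$, so $\mathfrak l$ is a Levi subalgebra of $\mathfrak g$. For a partition $\kappa$ and a column $C$, put
$$\|\kappa\|=\frac2s\sum_t\min(\kappa_t,s),\qquad\|C\|=\frac2s\,|C\cap[s]|.$$
This agrees with Section 1, with $\mathfrak d$ corresponding to $\mathrm O_n$ and $\mathfrak c$ to $\mathrm{Sp}_n$.

Let $\omega=-\frac12(\epsilon_1+\dots+\epsilon_k)$. For $n$ divisible by $d$, put $\Lambda_n(\kappa)=n\omega+\sum_a\kappa'_a\epsilon_a$. Then
$$d\,\langle\Lambda_n(\kappa),h_0\rangle=n-\|\kappa\|.\tag{2.3}$$

For $M$ divisible by $d$, let $\mathbf P_M$ be the set of $P=C_1\otimes\dots\otimes C_M$ that satisfy (2.1) and whose *type* $(|C_1|,\dots,|C_M|)$ lies in $\mathscr D$. The following model is known (cf. [Kw2, JK2]); we include the short proof.

**Lemma 2.1.** *We have $B(M\omega)\cong\mathbf P_M$, with the $\mathfrak l$-crystal operators of Section 2.2, and*
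$$d\,\varepsilon_0(P)=\max_{0\le j\le M}\ \sum_{t\le j}(\|C_t\|-1).\tag{2.4}$$

**Proof.** First consider cases $\mathfrak b$ and $\mathfrak d$. The columns, of even size in case $\mathfrak d$, form the spin crystal $B(\omega)$. A column has sign $+$ if it is disjoint from $[s]$, and then $\tilde f_0$ adds $[s]$ to it. It has sign $-$ if it contains $[s]$, and then $\tilde e_0$ removes $[s]$. Formula (2.4) is the signature rule.

The set $\mathbf P_M$ is a union of crystals of skew tableaux, so it is stable under $\tilde e_i,\tilde f_i$ for $i\in J$. For the index $0$, put $z_t=|C_t\setminus[s]|$. This sequence is weakly decreasing.

Suppose $\tilde f_0$ acts on $C_t$ with $t>1$. Then $C_{t-1}$ does not have sign $+$. Either $C_{t-1}\supset[s]$, or we are in case $\mathfrak d$ and $C_{t-1}$ contains exactly one of $1,2$. In the second situation $z_{t-1}$ is odd and $z_t$ is even, so $z_{t-1}>z_t$. In both situations (2.1) is preserved.

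Suppose $\tilde e_0$ acts on $C_t$ with $t<M$. Then $C_{t+1}$ does not have sign $-$. The same parity argument gives $|C_{t+1}|\le z_t$, so (2.1) is preserved.

A highest weight element of $\mathbf P_M$ has $C_1=\emptyset$, so all its columns are empty. Hence $\mathbf P_M\cong B(M\omega)$.

In case $\mathfrak c$, the crystal $B(M\omega)$ is the part of the crystal of case $\mathfrak b$ generated from $u$ by $\tilde f_0^2$ and the $\tilde f_i$ with $i\in J$ [Ka3]. If $|C_{2t-1}|=|C_{2t}|$, then by (2.1) the signs of this pair are $++$, $--$ or $+-$. So the reduced signature of an element of $\mathbf P_M$ consists of whole pairs. It follows that $\tilde e_0^2$ and $\tilde f_0^2$ preserve $\mathbf P_M$, and that the $\varepsilon_0$ of case $\mathfrak b$ is even on $\mathbf P_M$. The argument now concludes as before. ∎

Appending empty columns commutes with all $\tilde e_i$. By (C1) we may therefore identify
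$$\mathbf P=\bigcup_M\mathbf P_M=\{b\in B(\infty)\mid\varepsilon_i^*(b)=0\text{ for }i\in J\}.$$
The weight of $P\in\mathbf P$ in $B(\infty)$ is its content. The elements of type $\delta$ form one $\mathfrak l$-component. Its highest weight element is $P_\delta=[\delta_1]\otimes[\delta_2]\otimes\cdots$, of weight $\delta'$.

## 3. Splitting along a Levi subalgebra

By (C1), the subset $B(\Lambda_m(\nu))$ of $B(\infty)$ is cut out by bounds on the $\varepsilon_i^*$. We first write the elements of $B(\infty)$ as pairs, so that the bounds for $i\in J$ become a condition on the second factor. We then compute $\varepsilon_0^*$.

### 3.1. The splitting

Consider any reductive Lie algebra and any subset $K$ of its simple roots. Let $B_K(\infty)$ be the crystal $B(\infty)$ of the corresponding Levi subalgebra, and put
$$B^K=\{b\in B(\infty)\mid\varepsilon_i^*(b)=0\text{ for }i\in K\}.$$
By (C1), $B^K$ is the union of the $B(\Lambda^0)$ with $\Lambda^0$ dominant and orthogonal to $K$. It inherits their structure of crystals for the Levi subalgebra.

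On $Z=B^K\times B_K(\infty)$, let $\tilde e_i,\tilde f_i$ act by the tensor product rule if $i\in K$, and on the first factor if $i\notin K$. Every $\tilde f_i$ is defined on all of $Z$. We write the elements of $Z$ as $x\otimes y$.

**Lemma 3.1.** *There is a bijection $Z\to B(\infty)$ that commutes with all $\tilde e_i,\tilde f_i$ and has the following properties.*

1. *Let $\Lambda^0$ be orthogonal to $K$, let $x\in B(\Lambda^0)$, and let $y$ lie in the $K$-component of $u$ in $B(\Lambda)$. Then $x\otimes y$ lies in $B(\Lambda^0+\Lambda)\subset B(\Lambda^0)\otimes B(\Lambda)$, and the bijection agrees on it with the inclusion (C1).*
2. *For $i\notin K$, we have $\varepsilon_i(x\otimes y)=\varepsilon_i(x)$.*
3. *For $i\in K$, we have $\varepsilon_i^*(x\otimes y)=\varepsilon_i^*(y)$ and $\hat e_i^*(x\otimes y)=x\otimes\hat e_i^*y$.*

**Proof.** Let $Z(\Lambda^0,\Lambda)\subset B(\Lambda^0)\otimes B(\Lambda)$ be the set of elements in (1). For $i\notin K$ we have $\varepsilon_i(y)=0$, so $\tilde e_i$ acts on $x$. Hence this set is stable under all $\tilde e_i$, and its inclusion in $Z$ commutes with them.

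If all $\tilde e_i$ kill $x\otimes y$, then $x=u$. Since $\Lambda^0$ is orthogonal to $K$, also $y=u$. Thus $Z(\Lambda^0,\Lambda)\subset B(\Lambda^0+\Lambda)\subset B(\infty)$.

These injections into $B(\infty)$ are compatible, because the image of an element is determined by any sequence of operators raising it to $u\otimes u$. The sets $Z(\Lambda^0,\Lambda)$ increase to $Z$. We obtain an injection $Z\to B(\infty)$ commuting with all $\tilde e_i$, and hence with all $\tilde f_i$. It is therefore surjective, and (1) and (2) hold.

For $i\in K$, the map $x\otimes y\mapsto x\otimes\Psi_i(y)$ from $Z$ to $Z\otimes B_i$ commutes with $\tilde f_j$ for $j\in K$, by associativity. It commutes with $\tilde f_j$ for $j\notin K$ because these act on $x$. By (C2) it equals $\Psi_i$, which gives (3). ∎

We return to $\mathfrak g$ and take $K=J$. By (C1) and Lemma 3.1(3),
$$\{b\in B(\infty)\mid\varepsilon_i^*(b)\le\nu'_i-\nu'_{i+1}\text{ for }i\in J\}=\{P\otimes T\mid P\in\mathbf P,\ T\in SST(\nu')\}.\tag{3.1}$$

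**Lemma 3.2.** *Let $T\in SST(\nu')\subset B_J(\infty)$, and let $x_a$ be the number of entries $a$ in its top $s$ rows. Apply the operators $\hat e_i^*$ with $s<i<k$ to $T$ until they all fix the result. For $a>s$, the coefficient of $\epsilon_a$ in the weight of the resulting element of $B_J(\infty)$ is $x_a$.*

**Proof.** The map $T\mapsto T\otimes[s]$ commutes with all $\tilde e_i$, so it does not change the image of $T$ in $B_J(\infty)$. By column insertion, it adds one letter $a$ at the left end of row $a$ for each $a\le s$. Repeating it, we may assume that every column of height greater than $s$ begins with $1,\dots,s$. This does not change $x_a$ for $a>s$.

Write $T=x\otimes y$, where $x$ consists of the columns of height at most $s$. Apply Lemma 3.1(1) and (3) to $\mathfrak l$ with $K=\{s+1,\dots,k-1\}$. The resulting element is $x\otimes u=x$. Its weight in $B_J(\infty)$ is the content of $x$ minus its shape, and that shape has at most $s$ rows. ∎

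### 3.2. $\mathfrak l$-highest weight elements

An $\mathfrak l$-highest weight element of (3.1) has the form $b=P_\delta\otimes T$. By (T1), $b=\mathbf c(X)$ for a tableau $X$ of straight shape $\eta$. The letters coming from $P_\delta$ fill $\delta$. Those coming from $T$ form an anti-lattice tableau $U$ of shape $\eta/\delta$. Let $\nu_{[j]}$ be the partition formed by the multiplicities of the letters of $U$ below row $j$.

**Proposition 3.3.** *We have*
$$d\,\varepsilon_0^*(b)=\max_{0\le j\le\ell(\eta)}\bigl(j+\|\nu_{[j]}\|\bigr)-\|\nu\|.$$

**Proof.** *Step 1: marked boxes.* Mark the $s$ leftmost occurrences of each letter of $U$, or all of them if there are fewer. The marked boxes correspond to the top $s$ rows of $T$. So column $a$ of $U$ has $x_a$ marked boxes, with $x_a$ as in Lemma 3.2.

By (2.2), if a box is marked, then so is every box of $U$ above it in the same column. The number of marked boxes in the first $j$ rows is therefore
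$$y_j=\sum_{a\ge1}\bigl(\min(\delta'_a+x_a,j)-\min(\delta'_a,j)\bigr).$$
Each letter occupies a horizontal strip, so its occurrences below row $j$ are its leftmost ones. Hence
$$\tfrac2s\,y_j=\|\nu\|-\|\nu_{[j]}\|.\tag{3.2}$$

*Step 2: the element $b^*$.* Since $\varepsilon_i(b)=0$ for $i\in J$, the element $Q=b^*$ lies in $\mathbf P$. By Lemma 3.1(3), the operators $\hat e_i^*$ with $i\in J$ carry $b$ to $P_\delta\otimes u$, which has weight $\delta'$. So the operators $\hat e_i$ carry $Q$ to an $\mathfrak l$-highest weight element of weight $\delta'$. Thus $Q$ has type $\delta$.

Now use only the indices $s<i<k$. By Lemmas 3.1(3) and 3.2, the highest weight element above $Q$ for these indices has $\epsilon_a$-coefficient $\delta'_a+x_a$ for $a>s$. The letters greater than $s$ in $Q$ form a tableau aligned at the bottom and on the right. The row lengths of such a tableau are its highest weight, so they are the numbers $\delta'_a+x_a$ with $a>s$.

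*Step 3: the value of $\varepsilon_0(Q)$.* Let $j\le\ell(\delta)$. By Step 2, the number of letters $\le s$ in the $j$ rightmost columns of $Q$ is
$$\sum_{a\ge1}\min(\delta'_a,j)-\sum_{a>s}\min(\delta'_a+x_a,j)=sj-y_j.$$
Here we used that $\delta'_a=\ell(\delta)\ge j$ for $a\le s$. In case $\mathfrak d$ this holds because $\delta$ has even rows. The columns of $Q$ beyond the first $\ell(\delta)$ are empty, so (2.4) gives
$$d\,\varepsilon_0^*(b)=d\,\varepsilon_0(Q)=\max_{0\le j\le\ell(\delta)}\bigl(j-\tfrac2s\,y_j\bigr).$$

If $\ell(\delta)<j\le\ell(\eta)$, the first box of row $j$ is marked, so $y_j>y_{j-1}$. Extending the range to $j\le\ell(\eta)$ therefore does not change the maximum. Now apply (3.2). ∎

## 4. Branching multiplicities

### 4.1. A tensor product rule

In each of the three cases, let $\mathtt{LR}^\lambda_{\mu\nu}(n,m)$ be the set of pairs $(R,U)$, as in Section 1, that satisfy (F1) and (F2). The following theorem is proved in Section 6.

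**Theorem 4.1.** *Let $n,m$ be divisible by $d$, and let $\|\mu\|\le n$, $\|\nu\|\le m$, $\|\lambda\|\le n+m$. The multiplicity of $V(\Lambda_{n+m}(\lambda))$ in the $\mathfrak g$-module $V(\Lambda_n(\mu))\otimes V(\Lambda_m(\nu))$ is $|\mathtt{LR}^\lambda_{\mu\nu}(n,m)|$.*

### 4.2. Restriction to non-Levi subgroups

In cases $\mathfrak d$ and $\mathfrak c$, skew Howe duality [Ho] gives
$$\textstyle\bigwedge(\mathbb C^n\otimes\mathbb C^k)\ \cong\displaystyle\bigoplus_{\|\mu\|\le n,\ \mu_1\le k}V^\mu_{G_n}\otimes V(\Lambda_n(\mu))\ \cong\bigoplus_{\ell(\lambda)\le n,\ \lambda_1\le k}V^\lambda_{\mathrm{GL}_n}\otimes V_{\mathfrak l}(\Lambda_n(\lambda)).\tag{4.1}$$
The first decomposition is for $G_n\times\mathfrak g$ and the second is for $\mathrm{GL}_n\times\mathfrak l$.

**Proof of Theorem 1.1.** The exterior algebra for $n+m$ is the tensor product of those for $n$ and $m$, with $\mathfrak g$ acting diagonally. Compute the multiplicity of $V^\mu_{G_n}\otimes V^\nu_{G_m}\otimes V(\Lambda_{n+m}(\lambda))$ in it in two ways by (4.1). One gives the branching multiplicity, and the other gives the multiplicity in Theorem 4.1. ∎

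Suppose that $2\ell(\lambda)\le\min(n,m)$. Then $\|\mu^{[j]}\|\le2\ell(\lambda)\le n$. The bottom $i$ rows of an anti-lattice tableau contain at most $i$ distinct letters, and $\eta\subset\lambda$. So $\|\nu_{[j]}\|\le2(\ell(\eta)-j)\le m-j$. Both conditions are thus vacuous, and we recover (1.2).

**Example 4.2.** Take $\mathrm O_2\times\mathrm O_2\subset\mathrm O_4$, $\lambda=(4,2)$ and $\mu=\nu=(2)$. Write $a$ for the letter of $U$. The sum (1.2) counts three fillings:
$$\begin{matrix}\cdot&\cdot&1&1\\a&a\end{matrix}\qquad\qquad\begin{matrix}\cdot&\cdot&1&a\\1&a\end{matrix}\qquad\qquad\begin{matrix}\cdot&\cdot&a&a\\1&1\end{matrix}$$
The first violates (F2), since $\nu_{[1]}=(2)$. The third violates (F1), since $\mu^{[1]}=(2,2)$. The second has $\mu^{[1]}=(3,1)$ and $\nu_{[1]}=(1)$, and satisfies both conditions. The multiplicity is $1$.

**Corollary 4.3.** *Let $\ell(\lambda)\le n$ and $\|\mu\|\le n$. Then $[V^\lambda_{\mathrm{GL}_n}:V^\mu_{G_n}]$ equals each of the following:*

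1. *the number of anti-lattice tableaux of shape $\lambda/\delta$, for some $\delta\in\mathscr D$, with content $\mu$ reversed and $\|\mu_{[j]}\|\le n-j$ for $0\le j\le\ell(\lambda)$;*
2. *the number of LR tableaux of shape $\lambda/\mu$ with content in $\mathscr D$ and $\|\mu^{[j]}\|\le n+j$ for $j\ge0$.*

**Proof.** By (4.1), the multiplicity is the number of $\mathfrak l$-highest weight elements of weight $\Lambda_n(\lambda)$ in $B(\Lambda_n(\mu))$. By (C1), (2.3), (3.1) and Proposition 3.3, this is the number in (1).

The set in (1) is $\mathtt{LR}^\lambda_{\emptyset\mu}(n,n)$. Indeed, (F1) is automatic there, because $\|(\delta_1,\dots,\delta_j)\|\le j+\ell(\delta)\le j+n$. The set in (2) is $\mathtt{LR}^\lambda_{\mu\emptyset}(n,n)$, where (F2) only says $\ell(\delta)\le n$. These two sets have the same size, by Theorem 4.1 and commutativity of the tensor product. ∎

For $\mathrm O_n$, part (2) is Corollary 1.2. For odd $n$, a different family of skew tableaux counting these multiplicities was introduced by Jagenteufel [Ja].

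**Example 4.4.** Take $n=8$, $\lambda=(5,4,4,3,2,2)$ and $\mu=(2,2,2,1,1)$, as in [JK1, §4.2]. There are two LR tableaux of shape $\lambda/\mu$ with even content. Their first two columns contain $1,4,5,5$ and $1,2,2,4$ respectively. The second has three entries $\le2$ there and is discarded. The multiplicity is $1$, in agreement with [JK1].

Case $\mathfrak b$ governs spinor characters. For $2\ell(\mu)\le n$, let $S^\mu_n$ be the character of $\mathrm{Spin}_n$ with highest weight $\mu+(\frac12,\dots,\frac12)$. For even $n$, add to it the character whose highest weight has the opposite last coordinate.

**Corollary 4.5.** *With $\mathtt{LR}$ taken in case $\mathfrak b$, the restriction of $S^\lambda_{n+m}$ to $\mathrm{Spin}_n\times\mathrm{Spin}_m$ is*
$$e\sum_{\mu,\nu}|\mathtt{LR}^\lambda_{\mu\nu}(n,m)|\,S^\mu_nS^\nu_m,$$
*where $e=2$ if $nm$ is odd, and $e=1$ otherwise.*

**Proof.** The spinor form of (4.1) (see [Ha]) is the identity
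$$S^\emptyset_n\prod_{a=1}^k\Bigl(y_a^{-n/2}\prod_\xi(1+\xi y_a)\Bigr)=\sum_{2\ell(\mu)\le n,\ \mu_1\le k}S^\mu_n\ \mathrm{ch}\,V(\Lambda_n(\mu)).$$
Here $y_a=e^{\epsilon_a}$, and $\xi$ runs over the $n$ eigenvalues on $\mathbb C^n$. The character $S^\emptyset_{n+m}$ restricts to $e\,S^\emptyset_nS^\emptyset_m$. Compare the coefficients of $\mathrm{ch}\,V(\Lambda_{n+m}(\lambda))$ using Theorem 4.1. ∎

**Remark 4.6.** Theorem 1.1 and Corollary 4.3 cover all four families of symmetric pairs in [HTW] whose subgroup is neither diagonal nor a Levi subgroup. For the other families, positive rules are known [Li, BZ]. Since every dominant weight of $\mathfrak g$ has the form $\Lambda_n(\mu)$, Theorem 4.1 also computes all tensor products in types $B$, $C$, $D$ by LR tableaux. Its conditions, however, do not disappear in the Newell–Littlewood stable range. We do not obtain a term-by-term extension of the stable formulas for those other families.

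## 5. Saturation and generalized exponents

In this section $\|\kappa\|=\kappa'_1+\kappa'_2$.

### 5.1. Orthogonal patterns

A *pattern* $X$ is a sequence of rows $X^{(r)}\in\mathbb Z^r$, for $0\le r\le n$, with $X^{(r+1)}_i\ge X^{(r)}_i\ge X^{(r+1)}_{i+1}$. Its top row is $X^{(n)}$. Put $\mathrm{wt}_r(X)=|X^{(r)}|-|X^{(r-1)}|$, where $|\cdot|$ is the sum of the entries. For $1\le r<n$, put
$$E_{r,j}(X)=\sum_{i\le j}\bigl(X^{(r+1)}_i-X^{(r)}_i\bigr)-\sum_{i<j}\bigl(X^{(r)}_i-X^{(r-1)}_i\bigr),\qquad\varepsilon_r(X)=\max_{1\le j\le r}E_{r,j}(X).$$

Non-negative patterns are the same as semistandard tableaux with entries in $[n]$, and $\varepsilon_r$ is then the usual crystal function. In this language the LR rule reads
$$[V^\alpha_{\mathrm{GL}_n}\otimes V^\nu_{\mathrm{GL}_n}:V^\beta_{\mathrm{GL}_n}]=\#\{X\mid X^{(n)}=\nu,\ \mathrm{wt}(X)=\beta-\alpha,\ \varepsilon_r(X)\le\alpha_r-\alpha_{r+1}\text{ for all }r\}.\tag{5.1}$$

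Let $\mathcal O_n(\mu)$ be the set of non-negative patterns $T$ with top row $\mu$ and $\|T^{(r)}\|\le r$ for all $r$. These are Proctor's orthogonal tableaux [Pr]. The next statement is, up to conventions, Frohmader's form [Fr] of the Jang–Kwon rule.

**Proposition 5.1.** *For dominant $\lambda\in\mathbb Z^n$, the multiplicity $[V^\lambda_{\mathrm{GL}_n}:V^\mu_{\mathrm O_n}]$ is the number of $T\in\mathcal O_n(\mu)$ with $\mathrm{wt}(T)\equiv\lambda\pmod2$ and $\varepsilon_r(T)\le\lambda_r-\lambda_{r+1}$ for all $r$.*

**Proof.** Dualizing and twisting by $\det^2$ do not change a restriction to $\mathrm O_n$. So we may assume that $\lambda$ is a partition, and apply Corollary 4.3(1) to its complement in an $n\times N$ rectangle, with $N>\lambda_1+\mu_1$ even.

Rotate the tableaux and reverse the alphabet. We obtain LR tableaux of content $\mu$ and shape $\beta/\lambda$, where $\beta$ has even parts. Let $T^{(r)}$ be the content of the top $r$ rows. This is the bijection underlying (5.1), and $\beta=\lambda+\mathrm{wt}(T)$. Finally $T^{(r)}=\mu_{[n-r]}$, so the flag condition says that $T\in\mathcal O_n(\mu)$. ∎

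If $\|\kappa\|\le r$, the *$r$-associate* of $\kappa$ is obtained by changing the length of the first column to $r-\kappa'_1$. For $T\in\mathcal O_n(\mu)$, let $\overline T$ be obtained by replacing every $T^{(r)}$ by its $r$-associate. Write $\overline\mu$ for its top row.

Let $\deg_r(T)$ be the least integer $\ge\varepsilon_r(T)$ that is congruent to $\mathrm{wt}_r(T)+\mathrm{wt}_{r+1}(T)$ modulo $2$. This statistic and the operation $T\mapsto\overline T$ occur in Watanabe's work [Wa].

**Lemma 5.2.** *We have $\overline T\in\mathcal O_n(\overline\mu)$ and $\deg_r(\overline T)=\deg_r(T)$.*

**Proof.** Let $A$ and $B$ be the first two columns of the tableau $T$. Passing to $\overline T$ replaces $A$ by $A^c=[n]\setminus A$. Semistandardness of these two columns says $|B\cap[r]|\le|A\cap[r]|$ for all $r$. The orthogonal condition says $|B\cap[r]|\le|A^c\cap[r]|$ for all $r$. This symmetry proves the first claim.

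For the second, note that $\deg_r=\varepsilon_r+(\varphi_r\bmod2)$. Let $(p,q)$ be the value of $(\varepsilon_r,\varphi_r)$ on $T$ with its first column removed. If $A$ contains both or neither of $r,r+1$, then $T$ and $\overline T$ both have the value $(p,q)$. Otherwise one of them has $(p,q+1)$. The other has $(p,q-1)$ if $q>0$, and $(p+1,0)$ if $q=0$. In each case the two values of $\deg_r$ agree. ∎

### 5.2. Folding and saturation

For a weakly decreasing $x\in\mathbb Z^r$, let $x^\flat$ be the partition with parts $x_i-x_{r+1-i}$ for $i\le r/2$. Put $\langle x\rangle=x^\flat$ if the *middle entry* $x_{\lfloor r/2\rfloor+1}$ is even. Otherwise let $\langle x\rangle$ be the $r$-associate of $x^\flat$.

**Theorem 5.3.** *Let $\alpha,\beta,\nu\in\mathbb Z^n$ be dominant. If $V^\beta_{\mathrm{GL}_n}$ occurs in $V^\alpha_{\mathrm{GL}_n}\otimes V^\nu_{\mathrm{GL}_n}$, then $V^{\langle\nu\rangle}_{\mathrm O_n}$ occurs in $V^{\alpha+\beta}_{\mathrm{GL}_n}$.*

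**Proof.** Let $X$ be a pattern counted by (5.1). Put $\lambda=\alpha+\beta$, $a_r=\lambda_r-\lambda_{r+1}$, and
$$S^{(r)}=(X^{(r)})^\flat,\qquad T^{(r)}=\langle X^{(r)}\rangle.$$
We show that $T$ is counted by Proposition 5.1.

*Step 1: $S$ is an orthogonal pattern with $\varepsilon_r(S)\le a_r$.* Let $X^\sigma$ be the pattern obtained by reversing and negating each row of $X$. Expanding the definition gives
$$E_{r,j}(X^\sigma)=E_{r,r+1-j}(X)+\mathrm{wt}_r(X)-\mathrm{wt}_{r+1}(X)\le\beta_r-\beta_{r+1}.$$
Hence the entrywise sum $Y=X+X^\sigma$ is a pattern with $\varepsilon_r(Y)\le a_r$.

We have $S=\max(Y,0)$ entrywise. For large $N$, the tableau $S$ is therefore obtained from the tableau $Y+N$ by deleting its $N$ leftmost columns. This deletes a final segment of the reading word, so $\varepsilon_r(S)\le\varepsilon_r(Y)$. The pattern $S$ is orthogonal because $\ell(S^{(r)})\le r/2$.

*Step 2: $T\in\mathcal O_n(\langle\nu\rangle)$.* For an even index $2p$, there are two possibilities.

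- The partition $S^{(2p)}$ has $p$ parts. Then it is its own associate.
- We have $X^{(2p)}_p=X^{(2p)}_{p+1}$. Then, by interlacing, the adjacent rows have the same middle entry as $X^{(2p)}$.

In both cases, any two consecutive rows of $T$ coincide with the corresponding two rows of $S$ or of $\overline S$. By Lemma 5.2, $T$ is an orthogonal pattern.

*Step 3: $\mathrm{wt}(T)\equiv\lambda\pmod2$.* Taking the $r$-associate changes the size of a partition by an integer congruent to $r$ modulo $2$. The difference $|X^{(r)}|-|S^{(r)}|$ is even for even $r$, and has the parity of the middle entry for odd $r$. Thus $|T^{(r)}|\equiv|X^{(r)}|$ for all $r$, and $\mathrm{wt}(T)\equiv\beta-\alpha\equiv\lambda$.

*Step 4: $\varepsilon_r(T)\le a_r$.* By Step 3 and Lemma 5.2, $\deg_r(T)=\deg_r(\overline T)$ has the parity of $a_r$. So it suffices to prove the inequality for one of $T$ and $\overline T$.

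The inequality involves only rows $r-1,r,r+1$. If these three rows of $T$ or of $\overline T$ agree with those of $S$, Step 1 applies. By Step 2, the only other situation is that $r=2p$, that $S^{(r)}$ has $p$ parts, and that the middle entries of $X^{(r-1)}$ and $X^{(r+1)}$ have different parities.

In that situation one of $T,\overline T$, call it $W$, agrees with $S$ in rows $r$ and $r+1$, while $W^{(r-1)}$ is the associate of $S^{(r-1)}$. By interlacing, $S^{(r-1)}$ has exactly $p-1$ parts. So $W^{(r-1)}$ is $S^{(r-1)}$ with one extra part equal to $1$. Therefore
$$E_{r,j}(W)=E_{r,j}(S)\quad(j\le p),\qquad E_{r,j}(W)=E_{r,p}(S)-\bigl(S^{(r)}_p-1\bigr)\quad(j>p).$$
Since $S^{(r)}_p\ge1$, we get $\varepsilon_r(W)\le\varepsilon_r(S)\le a_r$. ∎

**Proof of Theorem 1.3.** We have $\langle\widetilde\mu\rangle=2\mu$. So Theorem 5.3 with $\alpha=\beta=\lambda$ gives (2)⇒(3). The implication (3)⇒(1) is trivial.

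Assume (1). If an irreducible representation of a closed connected subgroup of a compact connected group occurs in an irreducible representation of the group, then the coadjoint orbit of the former lies in the projection of the coadjoint orbit of the latter [He]. Apply this to $\mathrm{SO}(n)\subset\mathrm U(n)$ and divide by $N$. We obtain a Hermitian matrix $H$ with spectrum $\lambda$ such that $H-H^t$ has spectrum $\widetilde\mu$.

Now $H=H^t+(H-H^t)$, and $H^t$ has spectrum $\lambda$. By the theorems of Klyachko and of Knutson and Tao [KT] (see [Fu2, Theorem 11]), if Hermitian matrices $A,B,A+B$ have integral spectra $\alpha,\nu,\beta$, then the multiplicity (5.1) is nonzero. This gives (2). ∎

### 5.3. Generalized exponents

Let $K^{\mathfrak{so}_n}_{\mu0}(t)$ be the graded multiplicity of the irreducible module of highest weight $\mu$ in the harmonic polynomials on $\mathfrak{so}_n$. For even $n$, the formula of [JK1] expresses it as a sum over tableaux divided by $1+t^{n/2}$. Following the method of [LL, JK1], we obtain a formula without this division. Formulas of a different kind, through energy functions, are given in [GILL].

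**Corollary 5.4.** *For $n\ge3$ and $\ell(\mu)\le n/2$,*
$$K^{\mathfrak{so}_n}_{\mu0}(t)=\sum_Tt^{\,\sum_{2i<n}i\deg_{2i}(T)},$$
*where $T$ runs over the elements of $\mathcal O_n(\mu)\cup\mathcal O_n(\overline\mu)$ with $\mathrm{wt}_n(T)$ even and $\deg_r(T)=0$ for all odd $r<n$.*

**Proof.** The symmetric algebra of $\mathfrak{so}_n$ is the sum of the $V^\lambda_{\mathrm{GL}_n}$ over the partitions $\lambda$ with even columns, placed in degree $|\lambda|/2$. By Kostant's theorem [Ko], it is the tensor product of the harmonics with a polynomial algebra. The generators of the latter have the degrees $2i<n$, together with $n/2$ if $n$ is even.

For even $n$, adding $(1^n)$ to $\lambda$ raises the degree by $n/2$ and does not change the restriction to $\mathfrak{so}_n$. So for every $n$,
$$K^{\mathfrak{so}_n}_{\mu0}(t)=\prod_{2i<n}(1-t^{2i})\sum_{\lambda}[V^\lambda_{\mathrm{GL}_n}:V^\mu_{\mathfrak{so}_n}]\,t^{|\lambda|/2},$$
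where $\lambda$ has even columns and $\lambda_n=0$.

Such a $\lambda$ is determined by the numbers $a_r=\lambda_r-\lambda_{r+1}$. These vanish for odd $r$, and $|\lambda|/2=\sum_iia_{2i}$. By Proposition 5.1, an element $T$ of $\mathcal O_n(\mu)\cup\mathcal O_n(\overline\mu)$ contributes to the term $\lambda$ exactly when $\mathrm{wt}_n(T)$ is even and $a_r\in\deg_r(T)+2\mathbb Z_{\ge0}$ for all $r$. Summing over the $a_{2i}$ cancels the product. ∎

## 6. Proof of Theorem 4.1

By (C1), (C3), (2.3) and (3.1), the multiplicity is the number of elements $b=P\otimes T$, with $P\in\mathbf P$ and $T\in SST(\nu')$, such that

- (a) the contents of $P$ and $T$ add up to $\lambda'-\mu'$, and $\varepsilon_i(b)\le\mu'_i-\mu'_{i+1}$ for $i\in J$;
- (b) $d\,\varepsilon_0(b)\le n-\|\mu\|$;
- (c) $d\,\varepsilon_0^*(b)\le m-\|\nu\|$.

We show that (a) describes the pairs $(R,U)$, that (b) is (F1), and that (c) is (F2).

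**The pairs.** Write $b$ as the tensor product of the non-empty columns of $P$ and the columns of $T$. By (T1), condition (a) says that $b=\mathbf c(X)$ for a tableau $X$ of shape $\lambda/\mu$. Let $R$ and $U$ be the parts of $X$ whose letters come from $P$ and from $T$ respectively.

By (2.1), the condition $P\in\mathbf P$ means that $R$ is an LR tableau with content in $\mathscr D$. By (2.2), the condition $T\in SST(\nu')$ means that $U$ is anti-lattice with content $\nu$ reversed. So the elements satisfying (a) correspond bijectively to the pairs $(R,U)$.

**The first flag condition.** Let $C_1,C_2,\dots$ be the columns of $P$. Then $\|\mu^{[j]}\|=\|\mu\|+\sum_{t\le j}\|C_t\|$. By Lemma 3.1(2) and (2.4),
$$d\,\varepsilon_0(b)=d\,\varepsilon_0(P)=\max_{j\ge0}\bigl(\|\mu^{[j]}\|-j\bigr)-\|\mu\|.$$
Hence (b) is equivalent to (F1).

**The second flag condition.** Let $b^\circ$ be the $\mathfrak l$-highest weight element obtained from $b$ by the operators $\tilde e_i$ with $i\in J$. By (C2), $\varepsilon_0^*(b)=\varepsilon_0^*(b^\circ)$. By (T2), $b^\circ=\mathbf c(X^\circ)$, where $X^\circ$ is the rectification of $R\cup U$. Proposition 3.3 gives
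$$d\,\varepsilon_0^*(b)=\max_{0\le j\le\ell(\eta)}\bigl(j+\|\nu_{[j]}\|\bigr)-\|\nu\|.$$
Hence (c) is equivalent to (F2). This proves Theorem 4.1. ∎
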